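\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\AS{{\mathfrak S}}
\newcommand\CS{{\mathfrak C}}
\newcommand\cE{{\mathcal E}}
\newcommand\la{\lambda}
\newcommand\de{\delta}
\newcommand\ep{\epsilon}
\newcommand\ov{\overline}

\begin{document}

\title[Factors of $Q$-polynomials and Schubert polynomials]
{Irreducible factors of Schur $Q$-polynomials and symplectic
Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the irreducible factors over $\C$ of every Schur
$Q$-polynomial, in any number of variables, and of every double
Schubert polynomial of type B or C. As an application, we determine
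all coincidences among products of atypical irreducible polynomial
characters of the queer Lie superalgebra.
\end{abstract}

\maketitle

\section{Introduction}

Schur polynomials are the irreducible polynomial characters of the
general linear group, and they represent the Schubert classes on
Grassmannians. Schur's $Q$-polynomials play these two roles for the
queer Lie superalgebra $\mathfrak{q}(n)$ \cite{S} and for Lagrangian
Grassmannians \cite{P}. On the geometric side they extend to the
Schubert polynomials of Billey and Haiman \cite{BH}, and further to the
double Schubert polynomials of Ikeda, Mihalcea, and Naruse \cite{IMN}.
Our aim is to factor the $Q$-polynomials, and the double Schubert
polynomials of types B and C, into irreducibles.

We first recall what is known in type A. Farahat \cite{F} showed that
Schur functions are irreducible in the ring of symmetric functions.
The harder problem in finitely many variables was solved by Dvornicich
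and Zannier \cite{DZ} and by Rajan \cite{R2}. Let $N\geq 3$, and let
$a_1>\cdots>a_N=0$ be integers with greatest common divisor $d$. Their
theorem states that
\begin{equation}
\label{DZ}
\frac{\det(z_i^{a_j})_{1\leq i,j\leq N}}{\prod_{i<j}(z_i^d-z_j^d)}
\quad\text{is constant or irreducible in $\C[z_1,\ldots,z_N]$.}
\end{equation}
This is closely related to Rajan's earlier theorem \cite{R1} that a
tensor product of nontrivial irreducible representations of a simple
Lie algebra determines its factors. Factorizations of type A Schubert
polynomials into key polynomials were classified recently in \cite{HMS}.

Now let $\la$ be a strict partition with $\ell$ parts. The polynomial
$Q_\la(z_1,\ldots,z_n)$ vanishes for $n<\ell$. For $n=\ell$ and
$n=\ell+1$ it is a Schur polynomial times $2^\ell\prod_{i<j}(z_i+z_j)$,
so its factors are known from type A. The remaining range
$n\geq\ell+2$ is the one where $\la$ is an atypical weight of
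$\mathfrak{q}(n)$. We know of no earlier classification in this range,
even for infinitely many variables. The closest results are those of
Barekat and van Willigenburg \cite[Prop.\ 5.12]{BW}. They prove that
ribbon $Q$-functions of odd degree are irreducible, and that in even
degrees there are infinitely many reducible and infinitely many
irreducible ones. Unique factorization of tensor products has been
studied for typical and some singly atypical modules of basic Lie
superalgebras \cite{DP}, a class which excludes $\mathfrak{q}(n)$.

Set $\de_k:=(k,k-1,\ldots,1)$. We prove (Theorem \ref{Qthm}) that for
$n\geq \ell+2$ the polynomial $Q_\la(z_1,\ldots,z_n)$ is irreducible
unless
\[
\la=\de_\ell+\de_k \ \ (1\leq k\leq \ell) \qquad\text{or}\qquad
\la=(2\ell+2,\,2\ell-2,\,2\ell-4,\ldots,4,2).
\]
In these cases it has exactly two irreducible factors, one of which is
$Q_{\de_\ell}$. The first family comes from an identity which goes back
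to Worley \cite{W}. It follows that this identity accounts for all
multiplicative relations among the atypical irreducible polynomial
characters of $\mathfrak{q}(n)$ (Corollary \ref{UFcor}).

The type C double Schubert polynomials $\CS_w$ are indexed by signed
permutations. They lie in the polynomial ring generated by the odd
power sums $p_1,p_3,\ldots$ and two sets of variables $x_i$, $y_i$.
Those of type B are scalar multiples of them. The polynomial $\CS_w$
factors when the simple reflections occurring in $w$ form a
disconnected subset of the Dynkin diagram. We show (Theorem
\ref{Cthm}) that the only other source of factors is the family of
linear forms
\begin{equation}
\label{Ldef}
L_{i,a}:=p_1+(x_1+\cdots+x_i)-(y_1+\cdots+y_a),
\end{equation}
which split off under an explicit condition on $w$ (Definition
\ref{splitdef}). For instance,
\[
\CS_{\ov{3}\,2\,\ov{1}}=Q_{(2,1)}\cdot(p_1+x_1+x_2)(p_1-y_1-y_2).
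\]

The proof of Theorem \ref{Qthm} rests on the fact that every divisor of
an atypical $Q$-polynomial inherits its cancellation property at
$z_i=-z_j$. Together with (\ref{DZ}), this leaves few candidates, and
we examine those near the hyperplane $z_i+z_j=0$. For Theorem
\ref{Cthm}, we localize at $w$ to distribute the inversions of $w$
among the irreducible factors of $\CS_w$. This distribution is
compatible with signed patterns, which reduces the problem to rank
three. There Theorem \ref{Qthm} decides most cases.

Section \ref{Qsec} treats the $Q$-polynomials, and Section \ref{Csec}
the double Schubert polynomials. For single Schubert polynomials and
for type D we obtain only the partial result in Remark \ref{lastrem}.

\section{Schur $Q$-polynomials}
\label{Qsec}

\subsection{Preliminaries}
All rings are $\C$-algebras, and $f\sim g$ means that $f$ is a nonzero
scalar multiple of $g$. Let $p_k:=\sum_iz_i^k$ and
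$\Gamma:=\C[p_1,p_3,p_5,\ldots]$. If $f$ is a symmetric function or a
polynomial in the $z_i$, then $f^{(m)}$ denotes the result of setting
$z_j=0$ for all $j>m$. Put
\[
\Pi_m:=\prod_{1\leq i<j\leq m}(z_i+z_j).
\]
We write $s_\nu$ for Schur functions, and agree that $\de_k$ is empty
for $k\leq 0$.

The following facts are found in \cite[III.2 and III.8]{M}. The
functions $Q_\la$, for $\la$ strict, form a basis of $\Gamma$. Suppose
that $\la$ has $\ell$ parts, and put $P_\la:=2^{-\ell}Q_\la$. Then
$P_\la^{(m)}$ vanishes if $m<\ell$, and otherwise has lexicographically
leading term $z^\la$. We have $P_{\de_k}=s_{\de_k}$. With
$\la_{\ell+1}:=0$, we also have
\begin{equation}
\label{bialt}
P_\la^{(m)}=\Pi_m\cdot
\frac{\det(z_i^{\la_j})_{1\leq i,j\leq m}}{\prod_{i<j\leq m}(z_i-z_j)}
\qquad\text{for $m\in\{\ell,\ell+1\}$.}
\end{equation}
In particular, $P_{\de_\ell}^{(\ell+1)}=\Pi_{\ell+1}$.

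For odd $k$, set $D_k:=\frac{k}{2}\,\partial/\partial p_k$. Morris's
rule \cite[III.8, Ex.\ 11]{M} states that $D_kQ_\la$ is the sum of the
following terms.
\begin{itemize}
\item A term $(-1)^hQ_\mu$ for each part $\la_i\geq k$ such that
$\la_i-k$ is not a part of $\la$. Here $\mu$ is obtained by replacing
$\la_i$ with $\la_i-k$ (dropped if zero), and $h$ is the number of
parts strictly between these two integers.
\item A term $\pm2\,Q_\mu$ for each pair of parts with sum $k$. Here
$\mu$ is obtained by deleting both parts.
\end{itemize}

We will often use the following observation. The factors of a
homogeneous polynomial are homogeneous. Hence setting some variables
equal to zero cannot decrease the number of irreducible factors,
counted with multiplicity, provided that the result is nonzero.

\subsection{The exceptional partitions}
For $\ell\geq1$, let
$\kappa_\ell:=(2\ell+2,2\ell-2,\ldots,4,2)$ be the partition obtained
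by adding $2$ to the first part of $2\de_\ell$. We call the partitions
$\kappa_\ell$ and $\de_\ell+\de_k$, for $1\leq k\leq\ell$, {\em
exceptional}. Part (a) of the next result is known \cite{W}.

\begin{prop}
\label{exprop}
{\em (a)} We have $P_{\de_\ell+\de_k}=P_{\de_\ell}P_{\de_k}$ for
$k\leq \ell$.

{\em (b)} We have $P_{\kappa_\ell}=P_{\de_\ell}R_\ell$ for some
$R_\ell\in\Gamma$.
\end{prop}
\begin{proof}
Let $\Gamma_\ell:=\C[p_1,p_3,\ldots,p_{2\ell-1}]$. The map
$f\mapsto f^{(\ell)}$ is injective on $\Gamma_\ell$, because the
Jacobian of these power sums is a nonzero multiple of
$\prod_{i<j}(z_i^2-z_j^2)$.

The parts of $\de_\ell+\de_k$ are at most $\ell+k\leq 2\ell$, and those
which are at least $\ell-k$ have the same parity. So an odd sum of two
parts is at most $2\ell-1$. By Morris's rule, both sides of (a) lie in
$\Gamma_\ell$. By (\ref{bialt}), both restrict to
$\Pi_{\ell+1}s_{\de_k}^{(\ell+1)}$ in $\ell+1$ variables. This proves (a).

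Morris's rule gives $D_kP_{\kappa_\ell}=0$ for $k>2\ell+1$, and
$D_{2\ell+1}P_{\kappa_\ell}\sim P_{\de_\ell+\de_{\ell-2}}$. Hence
\[
P_{\kappa_\ell}=c\,p_{2\ell+1}P_{\de_\ell}P_{\de_{\ell-2}}+U
\]
with $c\in\C$, $U\in\Gamma_\ell$, and $U^{(\ell-1)}=0$. The kernel of
$f\mapsto f^{(\ell-1)}$ on $\Gamma_\ell$ is a homogeneous prime ideal of
height one, so it is generated by an element of least degree. Its
elements are linear combinations of the $P_\mu$ with at least $\ell$
parts, and it contains $P_{\de_\ell}$. It is therefore generated by
$P_{\de_\ell}$, and (b) follows.
\end{proof}

\subsection{Divisors of $Q$-polynomials}
Call $f\in\C[z_1,\ldots,z_m]$ {\em cancelling} if, for all $i\neq j$,
the substitution $z_i=t$, $z_j=-t$ in $f$ gives a result independent of
$t$. We do not require $f$ to be symmetric. The restrictions of
elements of $\Gamma$ are cancelling, and so is $f^{(m-1)}$ if $f$ is.

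\begin{lemma}
\label{canlem}
{\em (a)} If $\la$ has $\ell$ parts, then every divisor of
$Q_\la^{(\ell+2)}$ is cancelling.

{\em (b)} If $f\in\C[z_1,\ldots,z_m]$ is cancelling and vanishes on
$z_i=z_j=0$ for one pair $i\neq j$, then $\Pi_m$ divides $f$.
\end{lemma}
\begin{proof}
The substitution turns $Q_\la^{(\ell+2)}$ into a nonzero polynomial of
degree zero in $t$. Its divisors also have degree zero in $t$, which
proves (a). In (b), the hypotheses show that $z_i+z_j$ divides $f$. For
a third index $k$, the substitution $z_i=t$, $z_k=-t$ in $f$ gives a
multiple of $t+z_j$ which is independent of $t$, and hence is zero. So
$z_i+z_k$ divides $f$. Repeating this step reaches all pairs.
\end{proof}

In $\Gamma$, a function which is linear in some $p_K$ has only one
irreducible factor involving $p_K$. The next lemma is a substitute for
this fact in finitely many variables.

\begin{lemma}
\label{toplem}
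Let $F=p_KF_1+F_0\in\Gamma$, where $F_0$ and $F_1$ involve only the
$p_k$ with $k<K$. Suppose that $F^{(m)}\neq0$ and $F^{(m+2)}=fg$. Then
$f^{(m)}$ or $g^{(m)}$ divides $F_1^{(m)}$.
\end{lemma}
\begin{proof}
Substitute $z_{m+1}=t+\eta\,t^{1-K}$ and $z_{m+2}=-t$. Each $p_k$ with
$k\leq K$ odd becomes a polynomial in $t^{-1}$. Its constant term is
$p_k^{(m)}$ for $k<K$, and $p_K^{(m)}+K\eta$ for $k=K$. So $F^{(m+2)}$
becomes a Laurent polynomial in $t$ of degree zero, with leading
coefficient $F^{(m)}+K\eta F_1^{(m)}$.

At $\eta=0$, the images of $f$ and $g$ are polynomials in $t$ with
product $F^{(m)}\neq 0$, so they equal $f^{(m)}$ and $g^{(m)}$. Both
images therefore have degree at least zero in $t$, and hence exactly
zero. The product of their leading coefficients has degree at most one
in $\eta$. One of these coefficients is thus independent of $\eta$. It
equals $f^{(m)}$ or $g^{(m)}$, and it divides $F_1^{(m)}$.
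\end{proof}

\begin{lemma}
\label{rowlem}
For $r\geq 1$, the polynomial $Q_r^{(3)}$ has two irreducible factors
if $r\in\{2,4\}$, and is irreducible otherwise.
\end{lemma}
\begin{proof}
We have $Q_2=2p_1^2$. For $r\neq2$, suppose that $Q_r^{(3)}=fg$ with
$f$ and $g$ nonconstant, and apply Lemma \ref{toplem} with $m=1$. If
$r$ is odd, then $K=r$ and $F_1$ is a nonzero constant, a
contradiction. If $r\geq4$ is even, then $K=r-1$ and $F_1\sim p_1$, so
$f$ or $g$ is linear. By Lemma \ref{canlem}(a), this factor is a
multiple of $z_1+z_2+z_3$.

Let $e_2,e_3$ be the elementary symmetric polynomials in $z_1,z_2,z_3$.
On the plane $z_1+z_2+z_3=0$ they are algebraically independent, and
\[
\sum_{r\geq0}Q_r^{(3)}t^r=\prod_{i=1}^3\frac{1+z_it}{1-z_it}
=1+\frac{2e_3t^3}{1+e_2t^2-e_3t^3}.
\]
The coefficient of $t^r$ is nonzero for $r\geq5$, so $r=4$. Finally,
$Q_4^{(3)}$ is reducible by Proposition \ref{exprop}. If it had three
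or more irreducible factors, it would be a product of two quadrics,
which we have excluded.
\end{proof}

Assume now that $\la$ has $\ell\geq2$ parts, with greatest common
divisor $d$. Put $N:=\ell+1$ and $\nu:=\la/d-\de_\ell$. Equation
(\ref{bialt}) reads
\begin{equation}
\label{PCS}
P_\la^{(N)}=\Pi_N\,C\,S,\qquad
C:=\prod_{i<j\leq N}\frac{z_i^d-z_j^d}{z_i-z_j},\qquad
S:=s_\nu(z_1^d,\ldots,z_N^d).
\end{equation}
By (\ref{DZ}), $S$ is constant or irreducible. Since $S$ is symmetric
and $N\geq3$, it is prime to $\Pi_NC$.

\begin{lemma}
\label{twolem}
The polynomial $P_\la^{(\ell+2)}$ has at most two irreducible factors.
If it has two, they can be named $f$ and $g$ so that $\Pi_N$ divides
$f^{(N)}$, and
\[
g^{(N)}\sim S\ \text{ if $d$ is odd},\qquad
\Pi_N \text{ divides } g^{(N)}\ \text{ if $d$ is even}.
\]
\end{lemma}
\begin{proof}
Let $h$ be an irreducible factor. Then $h^{(N)}$ is a nonconstant
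cancelling divisor of $\Pi_NCS$. If it is divisible by a linear factor
of $\Pi_NC$, then it is divisible by $\Pi_N$, by Lemma
\ref{canlem}(b). Otherwise $h^{(N)}\sim S$.

The multiplicity of $z_1+z_2$ in (\ref{PCS}) is one for odd $d$ and two
for even $d$. This bounds the number of factors of the first kind.
There is at most one factor of the second kind. For even $d$ there is
none, since a nonconstant $S$ has nonnegative coefficients, so that
$S(t,-t,z_3,\ldots)=S(t,t,z_3,\ldots)$ depends on $t$.
\end{proof}

\subsection{The irreducible factors of $Q_\la^{(n)}$}

\begin{lemma}
\label{evenlem}
Suppose that $\ell\geq2$, that $d$ is even, and that
$P_\la^{(\ell+2)}$ is reducible. Then $\la=2\de_\ell$ or
$\la=\kappa_\ell$.
\end{lemma}
\begin{proof}
Write $P_\la^{(\ell+2)}=fg$ as in Lemma \ref{twolem}, with
$f^{(N)}=\Pi_Nf'$ and $g^{(N)}=\Pi_Ng'$. Then $f'g'$ is $S$ times a
product of forms $z_i-\zeta z_j$ with $\zeta^d=1$ and $\zeta\neq\pm1$.

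We first show that $f'$ or $g'$ is constant. This is clear if $d=2$.
Let $d\geq4$, and put $K:=\la_1-1$ and
$\mu:=(\la_2,\ldots,\la_\ell,1)$. Since $\la_2+1<K$, Morris's rule
shows that Lemma \ref{toplem} applies to $P_\la$, with $F_1\sim P_\mu$
and $m=\ell$. So we may assume that $g^{(\ell)}$ divides
$P_\mu^{(\ell)}$. After cancelling $z_1\cdots z_\ell\,\Pi_\ell$ in
(\ref{bialt}), we find that $(g')^{(\ell)}$ divides
\[
A:=\det(z_i^{\mu_j-1})_{1\leq i,j\leq\ell}.
\]
Expansion along the first row gives $A=A_0+A_1$, where $A_0\neq0$ is
independent of $z_1$, and all exponents of $z_1$ in $A_1$ are congruent
to $-1$ modulo $d$. If $g'$ is not constant, then by symmetry $A$ is
divisible by $z_1$, or by $z_1-\zeta z_2$ with $\zeta$ as above, or by
a nonconstant $S^{(\ell)}$. The first case is impossible as
$A_0\neq0$. Since $A$ vanishes at $z_1=z_2$, its value at
$z_1=\zeta z_2$ is $(1-\zeta^{-1})A_0\neq0$, which excludes the second.
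In the third case $S^{(\ell)}$, being even in $z_1$, divides
$A(z_1)+A(-z_1)=2A_0$. This is absurd, because $S^{(\ell)}$ involves
$z_1$.

We may therefore assume that $g^{(N)}=\Pi_N$. The cancelling polynomial
$g-P_{\de_\ell}^{(\ell+2)}$ then vanishes at $z_{\ell+2}=0$, so it is
divisible by $\Pi_{\ell+2}$. For degree reasons it is zero. Thus
$g=P_{\de_\ell}^{(\ell+2)}$ and $f$ is symmetric. If we write
$\la=2(\de_\ell+\rho)$, then (\ref{bialt}) gives
\[
f^{(N)}=\Pi_N\,s_\rho(z_1^2,\ldots,z_N^2).
\]

Now substitute $(z_\ell,z_{\ell+1},z_{\ell+2})=(t+\ep,-t,\eta)$, and set
\[
B(t):=\Pi_{\ell-1}\prod_{i<\ell}(z_i^2-t^2),\qquad
\sigma(t):=s_\rho(z_1^2,\ldots,z_{\ell-1}^2,t^2,t^2).
\]
The values of $f$ and $g$ at $\eta=0$ are given by $f^{(N)}$ and
$g^{(N)}$. By cancellation and symmetry, so are their values at
$\ep=0$. Modulo terms of order two in $\ep$ and $\eta$, we obtain
\[
g\equiv\ep B(t)+\eta B(0),\qquad
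f\equiv\ep B(t)\sigma(t)+\eta B(0)\sigma(0).
\]
We compute the coefficient of $\ep\eta$ in $fg$ from this, and also by
the chain rule in the power sums. The result is
\begin{equation}
\label{mixed}
2^\ell B(t)B(0)\bigl(\sigma(t)+\sigma(0)\bigr)=
4\sum_{k\ \mathrm{odd}}t^{k-1}\,(D_1D_kQ_\la)^{(\ell-1)}.
\end{equation}
By Morris's rule, the right hand side has degree
$\la_1-2=2\ell-2+2\rho_1$ in $t$, and leading coefficient
$4(-1)^{\ell-1}Q_{(\la_2,\ldots,\la_\ell)}^{(\ell-1)}$. The left hand
side has degree $2\ell-2+2(\rho_1+\rho_2)$. Hence $\rho_2=0$.

If $\rho_1=0$, then $\la=2\de_\ell$. Suppose that $\rho_1>0$, and let
\[
M:=(z_1\cdots z_{\ell-1}\Pi_{\ell-1})^2=P_{2\de_{\ell-1}}^{(\ell-1)}.
\]
The leading coefficient of $\sigma(t)$ is $\rho_1+1$. Comparing leading
coefficients in (\ref{mixed}) gives
$2^\ell(\rho_1+1)M=4\cdot2^{\ell-1}M$. So $\rho_1=1$, and
$\la=\kappa_\ell$.
\end{proof}

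\begin{thm}
\label{Qthm}
Let $\la$ be a strict partition with $\ell\geq1$ parts, and let
$n\geq\ell+2$. If $\la$ is not exceptional, then
$Q_\la(z_1,\ldots,z_n)$ is irreducible in $\C[z_1,\ldots,z_n]$. If
$\la$ is exceptional, then it has exactly two irreducible factors,
namely those given by Proposition \ref{exprop}. The same statements
hold for $Q_\la$ in the ring $\Gamma$.
\end{thm}
\begin{proof}
It is enough to show that $P_\la^{(\ell+2)}$ has at most two
irreducible factors, and has two only if $\la$ is exceptional. We use
induction on $\ell$. By Lemmas \ref{rowlem}, \ref{twolem}, and
\ref{evenlem}, we may assume that $\ell\geq2$, that $d$ is odd, and
that $P_\la^{(\ell+2)}=fg$, where $\Pi_N$ divides $f^{(N)}$ and
$g^{(N)}\sim S$ is not constant.

The polynomial $S$ is cancelling and prime to $\Pi_N$. By Lemma
\ref{canlem}(b) we have $S^{(N-2)}\neq0$, so $\nu$ has at most $\ell-1$
parts. Since $d$ is odd, $s_\nu^{(N)}$ is cancelling too. The
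coefficient of $t^2$ in $s_\nu(z_1,\ldots,z_{\ell-1},t,-t)$ is
$\sum\pm s_\xi^{(\ell-1)}$, summed over the partitions $\xi$ obtained
by removing a domino from $\nu$. These terms are linearly independent,
so no domino can be removed. It follows that $\nu=\de_k$ with
$1\leq k\leq\ell-1$, and $\la=d(\de_\ell+\de_k)$.

It remains to exclude $d\geq3$. By Morris's rule, the largest power sum
in $P_\la$ is $p_K$ with $K=d(2\ell-1)$, and
\[
D_KP_\la\sim P_\mu,\qquad \mu:=d(\de_{\ell-2}+\de_k).
\]
Indeed, one deletes the parts $d(\ell+k)$ and $d(\ell-k-1)$ if
$k\leq\ell-2$, and the part $\la_1$ if $k=\ell-1$. The function $P_\mu$
involves only smaller power sums, so Lemma \ref{toplem} applies with
$m=\ell$. Now $z_\ell$ divides $f^{(\ell)}$ but not $P_\mu^{(\ell)}$,
because $\mu$ has fewer than $\ell$ parts. We conclude that
\begin{equation}
\label{divides}
s_{\de_k}(z_1^d,\ldots,z_\ell^d)\quad\text{divides}\quad P_\mu^{(\ell)}.
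\end{equation}

Suppose that $k\leq\ell-2$. Then $\mu$ has $\ell-2\geq 1$ parts. It is
not exceptional, since the last part of an exceptional partition
divides $4$. By induction $P_\mu^{(\ell)}$ is irreducible. Its degree
exceeds $d\,|\de_k|$, which contradicts (\ref{divides}).

Suppose that $k=\ell-1$. Then (\ref{divides}) and (\ref{bialt}) say that
\[
\prod_{i<j\leq\ell}(z_i^d+z_j^d)\quad\text{divides}\quad
\Pi_\ell\cdot\prod_{i<j\leq\ell}\frac{z_i^d-z_j^d}{z_i-z_j}\cdot
s_{\de_{\ell-2}}(z_1^d,\ldots,z_\ell^d).
\]
Set $z_1=-\zeta z_2$, where $\zeta^d=1$ and $\zeta\neq1$. The left hand
side vanishes, while the first two factors on the right do not. As
$s_{\de_{\ell-2}}$ lies in $\Gamma$, the third factor becomes
$s_{\de_{\ell-2}}(z_3^d,\ldots,z_\ell^d)\neq0$. This contradiction
completes the proof.
\end{proof}

By Sergeev's theorem \cite{S}, the irreducible polynomial
$\mathfrak{q}(n)$-module of highest weight $\la$ has character
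$P_\la^{(n)}$, up to a power of $2$. The following is thus an analogue
of \cite{R1} for the atypical modules among these.

\begin{cor}
\label{UFcor}
Let $\la^1,\ldots,\la^r$ and $\mu^1,\ldots,\mu^s$ be nonempty strict
partitions with at most $n-2$ parts. Then
\[
\prod_iP_{\la^i}(z_1,\ldots,z_n)=\prod_jP_{\mu^j}(z_1,\ldots,z_n)
\]
if and only if the two lists agree up to order, after each member of
the form $\de_\ell+\de_k$ with $1\leq k\leq\ell$ has been replaced by
the two members $\de_\ell$ and $\de_k$.
\end{cor}
\begin{proof}
The replacement does not change the products, so assume it has been
made. The irreducible factors which occur are the $R_\ell^{(n)}$ and
the $P_\la^{(n)}$ for non-exceptional $\la$. These have distinct
leading monomials, except that $R_\ell$ and $P_{\de_\ell+(2)}$ share
one. But (\ref{bialt}) gives
\[
R_\ell^{(\ell+1)}=\Pi_{\ell+1}\,p_2^{(\ell+1)}\qquad\text{and}\qquad
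P_{\de_\ell+(2)}^{(\ell+1)}=\Pi_{\ell+1}\,s_{(2)}^{(\ell+1)},
\]
so no two of these factors are proportional. The multiplicity of
$R_\ell^{(n)}$ in the product now determines how often $\kappa_\ell$
occurs in the list, and the other multiplicities determine the
remaining members.
\end{proof}

\section{Double Schubert polynomials of types B and C}
\label{Csec}

\subsection{Preliminaries}
\label{Cprelims}
Let $W_n$ be the group of signed permutations $w=w_1\cdots w_n$, and
set $W_\infty:=\cup_nW_n$. A bar denotes a minus sign, and we put
$w_{-i}:=-w_i$. The simple reflections are the transpositions
$s_i=(i,i+1)$ for $i\geq1$, which generate $S_\infty$, and the sign
change $s_0$. We write $\ell(w)$ for the length of $w$. For distinct
nonzero integers $j$ and $k$, let $t_{jk}$ be the reflection which
exchanges $j$ with $k$ and $-j$ with $-k$.

We need two facts about the Bruhat order \cite[\S 8.1]{BB}. First, for
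$u,v\in W_n$ we have $u\leq v$ if and only if
\begin{equation}
\label{rank}
\#\{j\leq b\ |\ u_j>c\}\leq\#\{j\leq b\ |\ v_j>c\}
\quad\text{for all $b$ and $c$,}
\end{equation}
where $j$ runs over $\pm1,\ldots,\pm n$. Second, if $j<k$ and $ut_{jk}$
covers $u$, then $u_j<u_k$, and there is no position $m$ with $j<m<k$
and $u_j<u_m<u_k$. We say that such an $m$ {\em blocks} $t_{jk}$.

Let $F_w\in\Gamma$ be the type C Stanley function of \cite{BH}. It is
nonzero, and may be computed by Billey's recursion \cite{B}. If $w$ is
increasing, then $F_w=Q_\mu$, where the parts of $\mu$ are the absolute
values of the negative entries of $w$. Otherwise, take the largest
$r\geq1$ with $w_r>w_{r+1}$, then the largest $s$ with $w_s<w_r$, and
put $v:=wt_{rs}$. Then $F_w=\sum F_{vt_{jr}}$, summed over the nonzero
$j<r$ with $\ell(vt_{jr})=\ell(w)$.

Let $X=(x_1,x_2,\ldots)$ and $Y=(y_1,y_2,\ldots)$, and put
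$y_{-a}:=-y_a$. The type C double Schubert polynomial is
\begin{equation}
\label{Cdef}
\CS_w=\sum\AS_{u^{-1}}(-Y)\,F_v\,\AS_{u'}(X)\in\Gamma[X,Y].
\end{equation}
Here $\AS$ denotes a type A Schubert polynomial, and the sum is over
all $w=uvu'$ with $u,u'\in S_\infty$ and
$\ell(w)=\ell(u)+\ell(v)+\ell(u')$. The type B polynomial is $\CS_w$
times a power of $2$, so it needs no separate treatment.

The {\em inversions} of $w$ are the linear forms
\[
y_{w_i}-y_{w_j}\quad(0<i<j,\ w_i>w_j)\qquad\text{and}\qquad
-y_{w_i}-y_{w_j}\quad(0<i\leq j,\ w_i+w_j<0).
\]
There are $\ell(w)$ of them, and no two are proportional. For
$v\in W_\infty$, the localization map $\Phi_v:\Gamma[X,Y]\to\C[Y]$ is
the $\C[Y]$-algebra homomorphism with
\[
\Phi_v(x_i)=y_{v_i},\qquad
\Phi_v(p_k)=\sum_{i>0,\ v_i<0}y_{|v_i|}^k.
\]
The following properties are proved in \cite{IMN}.
\begin{enumerate}
\item[(C1)] The $\CS_w$ are homogeneous of degree $\ell(w)$, and form a
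$\C[Y]$-basis of $\Gamma[X,Y]$.
\item[(C2)] The $\Gamma$-algebra involution $\omega$ with
$\omega(x_i)=-y_i$ sends $\CS_w$ to $\CS_{w^{-1}}$. For $i\geq1$, the
divided difference $\partial_i$ in $x_i,x_{i+1}$ sends $\CS_w$ to
$\CS_{ws_i}$ if $w_i>w_{i+1}$, and to zero otherwise.
\item[(C3)] We have $\Phi_v(\CS_w)=0$ unless $w\leq v$, and
$\Phi_w(\CS_w)$ is the product of the inversions of $w$.
\end{enumerate}

Suppose that $f=\sum c_v\CS_v$ with $c_v\in\C[Y]$. By (C3),
\begin{equation}
\label{minimal}
\Phi_v(f)=c_v\,\Phi_v(\CS_v)\neq0
\quad\text{if $v$ is minimal such that $c_v\neq0$.}
\end{equation}
This gives the following standard criterion at once.

\begin{lemma}
\label{charlem}
Let $f\in\Gamma[X,Y]$ be nonzero and homogeneous of degree $\ell(w)$.
If $\Phi_v(f)=0$ for all $v\neq w$ with $\ell(v)\leq\ell(w)$, then
$f\sim\CS_w$.
\end{lemma}

\subsection{Two sources of factors}
The {\em support} of $w$ is the set of indices $i$ such that $s_i$
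occurs in a reduced word for $w$. We call $w\neq1$ {\em connected} if
its support is an interval. If $w\neq 1$ is not connected, then $w=uu'$,
where $u,u'\neq1$ have disjoint and non-adjacent supports. By the
subword property, an element above both $u$ and $u'$ is above $w$.
Lemma \ref{charlem} then gives the well known relation
\begin{equation}
\label{disconn}
\CS_w\sim\CS_u\,\CS_{u'}.
\end{equation}

\begin{defn}
\label{splitdef}
Let $w\in W_\infty$, and let $i,a\geq1$.
\begin{enumerate}
\item[(a)] We say that $w$ {\em splits at} $(i,a)$ if $w_i=\ov{a}$ and
$w_{i+1}=\ov{a+1}$, the entries $w_1,\ldots,w_{i-1}$ are less than
$-a-1$, and each entry $w_j$ with $j>i+1$ satisfies $-a<w_j<0$ or
$w_j>a+1$.
\item[(b)] We say that $w$ {\em splits at} $(0,a)$ if $w_1=\ov{a+1}$,
the other negative entries among $w_2,w_3,\ldots$ are
$\ov{1},\ldots,\ov{a-1}$ in some order, and the first positive entry is
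$a$.
\item[(c)] We say that $w$ {\em splits at} $(i,0)$ if $w^{-1}$ splits
at $(0,i)$.
\end{enumerate}
\end{defn}

\begin{prop}
\label{splitprop}
Suppose that $w$ splits at $(i,a)$. Set $u:=s_aw$ if $a\geq1$, and
$u:=ws_i$ if $a=0$. Then $\CS_w=L_{i,a}\,\CS_u$, where $L_{i,a}$ is
given by {\em (\ref{Ldef})}.
\end{prop}
\begin{proof}
Since $\omega(L_{i,a})=L_{a,i}$, we may assume that $a\geq1$. Note that
$\ell(u)=\ell(w)-1$. Let $L:=L_{i,a}$ and
$J:=\{-i,\ldots,-1\}\cup\{i+1,i+2,\ldots\}$. For every $v$ we have
\[
\Phi_v(L)=\sum_{j\in J,\ v_j<0}y_{|v_j|}-(y_1+\cdots+y_a).
\]
Hence $\Phi_u(L)=0$, and $\Phi_{ut}(L)=0$ for each reflection $t$ which
preserves $J$. We claim that if $ut$ covers $u$ and $t$ does not
preserve $J$, then $ut=w$.

In case (a) we have $u_i=\ov{a+1}$ and $u_{i+1}=\ov{a}$. Since
$t_{jk}=t_{-k,-j}$, there are three possibilities for $t=t_{jk}$ with
$j<k$.
\begin{itemize}
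\item $-i\leq j<0<k\leq i$. Then $u_j>0>u_k$, so $ut$ does not cover $u$.
\item $j<-i$ and $k>i$. As $u_j<u_k$, one of $u_{-j}$ and $u_k$ is
positive, and we may assume it is $u_k$. Then $u_j\leq a$ and
$u_k>a+1$, so the position $-i$ blocks $t$.
\item $0<j\leq i<k$. If $j<i$, then $i$ blocks $t$. If $j=i$ and
$k>i+1$, then $i+1$ blocks $t$. Otherwise $ut=w$.
\end{itemize}

In case (b) we have $u_1=\ov{a}$, and the first positive entry of $u$
is $u_h=a+1$. Here $t=t_{jk}$ with $j<0<k$, and we may again assume
that $u_k>0$. We have $u_j\leq a$, with equality only for $j=-1$. If
$k\neq h$, then $h$ blocks $t$. If $k=h$ and $j\neq-1$, then $-1$
blocks $t$. Otherwise $ut=w$. This proves the claim.

By the claim, (C3), and Lemma \ref{charlem}, we have $L\,\CS_u\sim\CS_w$.
The operator $\partial_a\circ\omega$ sends both sides to
$\CS_{u^{-1}}$, so they are equal.
\end{proof}

\subsection{Linked inversions and patterns}
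Let $\CS_w=f_1\cdots f_r$ be a factorization into irreducibles. By
(C3), each inversion of $w$ divides exactly one of the polynomials
$\Phi_w(f_j)$, and $\Phi_w(f_j)$ is divisible by $\deg f_j$ inversions.
Call two inversions {\em linked} if they divide the same $\Phi_w(f_j)$.
Thus, for $w\neq 1$, the polynomial $\CS_w$ is irreducible if and only
if all the inversions of $w$ are linked.

The {\em pattern} of $w$ at positions $0<i_1<\cdots<i_m$ is the element
of $W_m$ whose entries have the same signs, and the same relative order
of absolute values, as $w_{i_1},\ldots,w_{i_m}$. Its inversions
correspond to the inversions of $w$ which involve only these positions.
The substitution in the next proof is an equivariant form of the
restriction maps studied by Bergeron and Sottile \cite{BS} in type A.

\begin{prop}
\label{patprop}
If two inversions are linked in a pattern of $w$, then they are linked
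in $w$.
\end{prop}
\begin{proof}
It suffices to treat the element $w'$ obtained by deleting one entry
$w_i$ and renumbering. Let $a:=|w_i|$. Define a graded homomorphism
$\Psi:\Gamma[X,Y]\to\Gamma[X,Y][\tau]$ by $\Psi(y_a)=\tau$ and
\[
\bigl(\Psi(x_i),\Psi(p_k)\bigr)=
\begin{cases}
(\tau,\ p_k) & \text{if $w_i>0$},\\
(-\tau,\ p_k+\tau^k) & \text{if $w_i<0$},
\end{cases}
\]
with the remaining $x$ and $y$ variables renumbered consecutively. For
$v\in W_\infty$, let $\hat{v}$ be the element with $\hat{v}_i=w_i$
which becomes $v$ when this entry is deleted. One checks on generators
that $\Phi_v\Psi=\Psi\Phi_{\hat{v}}$, where $\Phi_v(\tau)=\tau$. The
positions $\pm i$ contribute equally to both sides of (\ref{rank}) for
$w$ and $\hat{v}$. Hence $w\leq\hat{v}$ implies $w'\leq v$.

Write $\Psi(\CS_w)=\sum c_v\CS_v$, where $c_v\in\C[Y,\tau]$ is
homogeneous of degree $\ell(w)-\ell(v)$. By (\ref{minimal}) and (C3),
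we have $c_v=0$ unless $v\geq w'$. Applying $\Phi_{w'}$ shows that
$c_{w'}$ is the product of the images of those inversions of $w$ which
involve $y_a$. Their number is $e:=\ell(w)-\ell(w')$, and all the other
$c_v$ have degree less than $e$. So $\Psi(\CS_w)$ has degree $e$ in
$\tau$, and its leading coefficient is a scalar multiple of $\CS_{w'}$.

Let $f'_j$ be the leading coefficient of $\Psi(f_j)$ in $\tau$, so that
$\CS_{w'}\sim f'_1\cdots f'_r$. Let $e_j$ be the number of inversions
which divide $\Phi_w(f_j)$ and involve $y_a$. Then
\[
\deg_\tau\Psi(f_j)\geq\deg_\tau\Phi_{w'}\Psi(f_j)=
\deg_\tau\Psi\Phi_w(f_j)=e_j.
\]
Both ends sum to $e$ over $j$, so equality holds for each $j$. It
follows that $\Phi_{w'}(f'_j)$ is, up to a scalar and renumbering, the
product of the inversions which divide $\Phi_w(f_j)$ and do not involve
$y_a$. Two inversions linked in $w'$ belong to the same $f'_j$, and
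therefore to the same $f_j$.
\end{proof}

\subsection{The group $W_3$}
Consider the set
\[
\cE:=\{\ov{2}\,1\,3,\ \ 2\,\ov{1}\,3,\ \ \ov{1}\,\ov{2}\,3,\ \
\ov{3}\,\ov{1}\,2,\ \ \ov{2}\,3\,\ov{1},\ \ \ov{3}\,2\,\ov{1},\ \
\ov{2}\,\ov{3}\,\ov{1},\ \ \ov{3}\,\ov{1}\,\ov{2},\ \ \ov{1}\,3\,2\},
\]
which is closed under taking inverses.

\begin{lemma}
\label{W3lem}
If $w\in W_3$ is neither the identity nor in $\cE$, then $\CS_w$ is
irreducible.
\end{lemma}
\begin{proof}
There are $38$ such elements. The recursion of \S\ref{Cprelims} gives
their Stanley functions as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l||l|l}
F_w & w & F_w & w\\ \hline
Q_1 & \bar123,\ 213,\ 132 &
Q_{51} & 21\bar3,\ \bar12\bar3\\
Q_3 & 1\bar23,\ 23\bar1,\ \bar312 &
Q_{321} & \bar3\bar2\bar1\\
Q_{21} & \bar2\bar13 &
Q_{52} & 2\bar1\bar3,\ \bar21\bar3\\
Q_3+Q_{21} & 321,\ 3\bar12,\ \bar231 &
Q_{43} & 1\bar3\bar2\\
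Q_5 & 12\bar3 &
Q_{53} & 1\bar2\bar3\\
Q_{41} & 31\bar2,\ 2\bar31,\ \bar13\bar2,\ \bar1\bar32 &
Q_{521} & \bar2\bar1\bar3\\
Q_{32} & 3\bar2\bar1,\ \bar3\bar21 &
Q_{431} & \bar1\bar3\bar2\\ \hline
Q_2 & 231,\ 312 &
Q_4+Q_{31} & 32\bar1,\ \bar321\\
Q_{31} & 3\bar21 &
Q_{42} & 3\bar1\bar2,\ \bar2\bar31,\ \bar31\bar2,\ 2\bar3\bar1\\
Q_4 & 13\bar2,\ 1\bar32 &
Q_{531} & \bar1\bar2\bar3
\end{array}
\]
Write $p:=p_1$. The functions in the upper part of the table are
irreducible, by Theorem \ref{Qthm} and the formula
$Q_3+Q_{21}=\frac23(4p^3-p_3)$. Since $F_w$ is the value of $\CS_w$ at
$X=Y=0$, the corresponding $\CS_w$ are irreducible. In the lower part,
(C2) allows us to treat just one of $w$ and $w^{-1}$.

Let $w$ be one of $13\bar2$, $32\bar1$, $3\bar1\bar2$, $\bar31\bar2$,
$\bar1\bar2\bar3$. By (\ref{Cdef}), $\CS_w$ has degree at most one in
$x_2$ and does not involve $x_3$. By (C2), the coefficient of $x_2$ is
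$\CS_{ws_2}$, and $ws_2$ lies in the upper part of the table. If
$\CS_w$ were reducible, a factor free of $x_2$ would be proportional to
$\CS_{ws_2}$, and $F_{ws_2}$ would divide $F_w$. Up to scalars, the
pairs $(F_{ws_2},F_w)$ are
\begin{gather*}
\bigl(2p^3+p_3,\ p(p^3+2p_3)\bigr),\qquad (4p^3-p_3,\ p^4),\\
(Q_{32},\ Q_{21}^2)\ \text{ twice},\qquad (Q_{431},\ Q_{321}Q_{21}).
\end{gather*}
In no case does the first member divide the second.

For the two remaining elements, (\ref{Cdef}) gives
\begin{align*}
\CS_{231}&=(2p+x_1-y_1)(2p+x_2-y_1)-2p(p-y_1),\\
\CS_{3\bar21}&=\tfrac23(p^3-p_3)(2p+x_1-y_1)
+2p(x_1-y_1)(p+x_1)(p-y_1).
\end{align*}
The first is a quadratic form of rank four. The second is linear in
$p_3$, and is not divisible by the linear form $2p+x_1-y_1$ which
multiplies $p_3$. Both are therefore irreducible.
\end{proof}

\subsection{The irreducible factors of $\CS_w$}

\begin{thm}
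\label{Cthm}
Let $w\in W_\infty$ with $w\neq1$. Then $\CS_w$ is irreducible in
$\Gamma[X,Y]$ if and only if $w$ is connected and does not split.
Consequently, repeated use of {\em (\ref{disconn})} and Proposition
\ref{splitprop} factors any $\CS_w$ into irreducibles, and each of
these is a double Schubert polynomial or a linear form $L_{i,a}$.
\end{thm}
\begin{proof}
The conditions are necessary by (\ref{disconn}) and Proposition
\ref{splitprop}, where $u\neq 1$ because $u$ has a negative entry.
Assume that $w$ is connected and does not split. We show that all its
inversions are linked, using Proposition \ref{patprop} and Lemma
\ref{W3lem} throughout.

Consider positions $0<i<j$. If their pattern is $21$, $2\bar1$, or
$\bar21$, then exactly one inversion involves both positions, and we
call it {\em loose}. If the pattern is $\bar1\bar2$, we call the
inversion $y_{w_i}-y_{w_j}$ loose. All other inversions are {\em
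tight}. Each negative entry gives a tight inversion $-2y_{w_i}$, and
the other tight inversions come from the patterns $1\bar2$,
$\bar2\bar1$, and $\bar1\bar2$.

The polynomials $\CS_{1\bar2}$ and $\CS_{\bar2\bar1}$ are irreducible.
Moreover $\CS_{\bar1\bar2}=L_{1,1}\CS_{\bar2\bar1}$, and
$\Phi_{\bar1\bar2}(L_{1,1})=y_2-y_1$ is the loose inversion. It follows
that all the tight inversions of $w$ are linked to each other. Suppose
that some loose inversion $\beta$, at positions $i<j$, is not linked to
a tight one. Then
\begin{equation}
\label{star}
\begin{minipage}{0.8\textwidth}
the pattern of $w$ at any three positions which include $i$, $j$, and
the position of a negative entry belongs to $\cE$.
\end{minipage}
\end{equation}

Suppose that the pattern at $i,j$ is $\bar1\bar2$. The elements of
$\cE$ containing it are $\bar1\bar23$, $\bar2\bar3\bar1$, and
$\bar3\bar1\bar2$. By (\ref{star}), no other entry lies between $w_i$
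and $w_j$ in position or in absolute value. Each earlier entry is
negative and of larger absolute value. Each later entry is either
negative and of smaller absolute value, or positive and of larger
absolute value. So $w$ splits at $(i,|w_i|)$, a contradiction.

Suppose that the pattern is $\bar21$. The elements of $\cE$ containing
it are $\bar213$, $\bar3\bar12$, and $\bar32\bar1$. By (\ref{star}),
each other entry is either positive, later than $w_j$, and larger than
$|w_i|$, or negative, later than $w_i$, and of absolute value less than
$w_j$. So $i=1$ and $w$ splits at $(0,w_j)$, a contradiction. If the
pattern is $2\bar1$, the same argument shows that $w^{-1}$ splits at
some $(0,a)$, which is again a contradiction.

The pattern at $i,j$ is therefore $21$. Form the graph whose vertices
are the positions of the positive entries, with an edge for each pair
of pattern $21$. Let $I$ be the connected component containing $i$ and
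$j$. Two edges with a common vertex lie in a pattern $231$, $312$, or
$321$. Hence all the inversions given by edges of $I$ are linked to
$\beta$, and (\ref{star}) holds for each of them.

The only element of $\cE$ containing the pattern $21$ is $\bar132$. So
each negative entry precedes the entries in $I$ and is smaller than
them in absolute value. A positive entry outside $I$ forms no inversion
with an entry in $I$. Since $I$ is connected, such an entry is either
earlier and smaller than all the entries in $I$, or later and larger
than all of them. It follows that $I$ is an interval $\{b,\ldots,c\}$
with $w(I)=I$. Moreover $w=uu'$, where $u\neq 1$ is the permutation
induced on $I$, and the support of $u'$ avoids $\{b-1,\ldots,c\}$. As
$w$ is connected, we have $u'=1$. Then every inversion of $w$ is an
edge of $I$, and is linked to $\beta$.

We have shown that either every inversion is linked to the tight ones,
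or every inversion is linked to $\beta$. In both cases $\CS_w$ is
irreducible. The last assertion follows by induction on $\ell(w)$.
\end{proof}

Let $w_\la$ be the increasing signed permutation whose negative entries
are $-\la_1,\ldots,-\la_\ell$. Then $\CS_{w_\la}$ is Ivanov's factorial
$Q$-function, which represents an equivariant Schubert class on the
Lagrangian Grassmannian \cite{IMN}.

\begin{cor}
For a strict partition $\la$ with $\ell\geq 1$ parts, the factorial
$Q$-function $\CS_{w_\la}$ is irreducible unless $\la=\de_\ell+(1)$. In
that case it equals $(p_1-y_1-\cdots-y_\ell)\,Q_{\de_\ell}$.
\end{cor}
\begin{proof}
The element $w_\la$ has support $\{0,\ldots,\la_1-1\}$. Being
increasing, it can split only as in Definition \ref{splitdef}(b), and
this happens exactly when $\la=\de_\ell+(1)$ and $a=\ell$. Finally,
(\ref{Cdef}) gives $\CS_{w_{\de_\ell}}=Q_{\de_\ell}$.
\end{proof}

\begin{example}
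The element $\bar3\bar4\bar1\bar2$ splits at $(1,3)$, and the resulting
element $\bar4\bar3\bar1\bar2$ splits at $(3,1)$. We obtain the
factorization into irreducibles
\[
\CS_{\bar3\bar4\bar1\bar2}=Q_{4321}\cdot
(p_1+x_1-y_1-y_2-y_3)(p_1+x_1+x_2+x_3-y_1).
\]
\end{example}

\begin{remark}
\label{lastrem}
By Theorem \ref{Qthm}, a homogeneous element of $\Gamma[X,Y]$ is
irreducible if its value at $X=Y=0$ is a nonzero multiple of $Q_\la$,
with $\la$ nonempty and not exceptional. This applies to the single and
double Schubert polynomials of types B, C, and D whose Stanley function
has that form. We have not determined the factors of all single
Schubert polynomials, nor of all double ones in type D. The single case
does not follow from Theorem \ref{Cthm}: the polynomial
$\CS_{\bar4\bar213}$ is irreducible, but at $Y=0$ it becomes
$Q_{42}=\frac14Q_{21}^2$.
\end{remark}

\begin{thebibliography}{HMS}

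\bibitem[BW]{BW} F. Barekat and S. van Willigenburg,
{\em Composition of transpositions and equality of ribbon Schur
$Q$-functions}, Electron. J. Combin. {\bf 16} (2009), R110;
arXiv:0811.3801.

\bibitem[BS]{BS} N. Bergeron and F. Sottile,
{\em Schubert polynomials, the Bruhat order, and the geometry of flag
manifolds}, Duke Math. J. {\bf 95} (1998), 373--423.

\bibitem[B]{B} S. Billey,
{\em Transition equations for isotropic flag manifolds},
Discrete Math. {\bf 193} (1998), 69--84.

\bibitem[BH]{BH} S. Billey and M. Haiman,
{\em Schubert polynomials for the classical groups},
J. Amer. Math. Soc. {\bf 8} (1995), 443--482.

\bibitem[BB]{BB} A. Bj\"orner and F. Brenti,
{\em Combinatorics of Coxeter groups},
Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[DP]{DP} A. Das and S. Pattanayak,
{\em On tensor products of representations of Lie superalgebras},
arXiv:2404.00266.

\bibitem[DZ]{DZ} R. Dvornicich and U. Zannier,
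{\em Newton functions generating symmetric fields and irreducibility of
Schur polynomials}, Adv. Math. {\bf 222} (2009), 1982--2003.

\bibitem[F]{F} H. K. Farahat,
{\em On Schur functions},
Proc. London Math. Soc. (3) {\bf 8} (1958), 621--630.

\bibitem[HMS]{HMS} X. Han, S. Ma, and S. C. C. Sun,
{\em Factorizations by column blocks and Schubert polynomials as
products of key polynomials}, arXiv:2610.36993.

\bibitem[IMN]{IMN} T. Ikeda, L. C. Mihalcea, and H. Naruse,
{\em Double Schubert polynomials for the classical groups},
Adv. Math. {\bf 226} (2011), 840--886.

\bibitem[M]{M} I. G. Macdonald,
{\em Symmetric functions and Hall polynomials}, second edition,
Oxford University Press, 1995.

\bibitem[P]{P} P. Pragacz,
{\em Algebro-geometric applications of Schur $S$- and $Q$-polynomials},
Lecture Notes in Math. 1478, Springer, 1991, 130--191.

\bibitem[R1]{R1} C. S. Rajan,
{\em Unique decomposition of tensor products of irreducible
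representations of simple algebraic groups},
Ann. of Math. (2) {\bf 160} (2004), 683--704.

\bibitem[R2]{R2} C. S. Rajan,
{\em On the irreducibility of irreducible characters of simple Lie
algebras}, Trans. Amer. Math. Soc. {\bf 366} (2014), 6443--6481.

\bibitem[S]{S} A. N. Sergeev,
{\em The tensor algebra of the identity representation as a module over
the Lie superalgebras $\mathfrak{Gl}(n,m)$ and $Q(n)$},
Math. USSR-Sb. {\bf 51} (1985), 419--427.

\bibitem[W]{W} D. R. Worley,
{\em A theory of shifted Young tableaux}, Ph.D. thesis, MIT, 1984.

\end{thebibliography}

\end{document}
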